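\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\emph{\underline{#1}}\,:}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Main result}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Unimodal Eigenfunctions of Nonlinear Convolution Operators:\\
\emph{short proofs of existence, decay, and scaling limits}}
\author{Claude}
\date{Autonomous unpublished manuscript}
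\maketitle

\begin{abstract}
We give a short and self-contained proof of the main result of Herrmann and Matthies on the eigenvalue problem $\sigma V=b\ast f(b\ast V)$. The compactness of maximizing sequences, which they obtain by truncating the kernel and the profiles, follows from dominated convergence once the quadratic part of the energy is absorbed into the norm. The decay estimate is a comparison argument, and the Korteweg--de Vries limit reduces to Helly's theorem by means of an $\sL^1$-bound. The latter argument needs no additional hypothesis on the Fourier transform of the kernel. We conclude with the limit of large eigenvalues.
\end{abstract}

\noindent Keywords: \emph{nonlinear eigenvalue problems}, \emph{unimodal functions}, \emph{KdV limit}

\smallskip\noindent MSC (2020): 45G10, 45M05, 47J10, 49R05

{\scriptsize\tableofcontents}

%----------------------------------------------------------------
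\section{Introduction}
%----------------------------------------------------------------

The subject of this paper is the equation
\begin{align}\label{eq:V}
\sigma\,V=b\ast f(b\ast V)
\end{align}
on the real line, in which the kernel $b$ and the superlinear function $f$ are given and the pair $(\sigma,V)$ is sought. Convolving once more with $b$ gives
\begin{align}\label{eq:U}
\sigma\,U=a\ast f(U)\,,\qquad U=b\ast V\,,\qquad a=b\ast b\,.
\end{align}
Herrmann and Matthies \cite{HM20} constructed a family of solutions that are even, nonnegative, and unimodal, that is, nonincreasing in $|x|$. They also estimated the tails of these solutions and identified their limits at both ends of the family. Our aim is to reach the same conclusions with less work.

\subsection{Examples and applications}

If $b$ is the indicator function of $[-1/2,1/2]$, then \eqref{eq:V} describes solitary waves of speed $\sqrt\sigma$ in a Fermi--Pasta--Ulam--Tsingou (FPUT) chain. The kernel $a(x)=\frac12e^{-|x|}$ turns \eqref{eq:U} into the ODE $\sigma(U-U'')=f(U)$ and corresponds to an unbounded $b$. Other kernels occur in the steady state equations of nonlocal aggregation models, see \cite[\S1.1]{HM20}.

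\subsection{Main results}

The following hypotheses are in force throughout.

\begin{assumption}[kernel]\label{ass:b}
The function $b\in\sL^2(\R)$ is even, nonnegative, and unimodal with
\begin{align*}
\int_\R b(x)\dd x=1\,,\qquad \mu:=\int_\R x^2\,b(x)\dd x<\infty\,.
\end{align*}
\end{assumption}

\begin{assumption}[nonlinearity]\label{ass:f}
For some $0<R\le\infty$ we have $f\in\mathsf C^2([0,R))$ with $f(0)=0$, $\alpha:=f'(0)>0$, and $f''>0$ on $[0,R)$. We write $\beta:=f''(0)$.
\end{assumption}

For $R=\infty$ these are the standing assumptions of \cite{HM20}. We admit finite $R$ in order to include the singular nonlinearity
\begin{align}\label{eq:sing}
f(r)=(1-r)^{-m-1}-1\,,\qquad m\ge1\,,\qquad R=1\,.
\end{align}
Let $\calC$ be the cone of even, nonnegative, and unimodal functions in $\sL^2(\R)$, and let $F(r):=\int_0^rf(s)\dd s$. We set
\begin{align*}
\calP(V):=\int_\R F(b\ast V)\dd x\,,\qquad \calK(V):=\tfrac12\|V\|_2^2\,,\qquad K_{\max}:=\frac{R^2}{2\,a(0)}\in(0,\infty]\,,
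\end{align*}
and for $0<K<K_{\max}$ we consider the optimization problem
\begin{align*}
P(K):=\sup_{V\in\calC_K}\calP(V)\,,\qquad \calC_K:=\{V\in\calC\;:\;\calK(V)=K\}\,.
\end{align*}

\begin{result}\label{main}\quad
\begin{enumerate}
\item \step{Variational existence} For each $0<K<K_{\max}$ the supremum $P(K)$ is attained, and every maximizer solves \eqref{eq:V} with $\sigma\ge P(K)/K>\alpha$.
\item \step{Decay} For each $c\in(\alpha/\sigma,1)$, both $U$ and $V$ are bounded by a multiple of the kernel $a_c=a+c\,a\ast a+c^2\,a\ast a\ast a+\dots$.
\item \step{Small eigenvalues} As $K=\eps^3\to0$, the quotient $(\sigma-\alpha)/\eps^2$ has an explicit positive limit, and $\eps^{-2}V(\cdot/\eps)$ converges in $\sL^2(\R)$ to a solitary wave of the Korteweg--de Vries (KdV) equation.
\item \step{Large eigenvalues} If $f$ is given by \eqref{eq:sing} and $a(0)-a(x)=O(|x|)$, then $\sigma\to\infty$ and $V\to b/a(0)$ in $\sL^2(\R)$ as $K\to K_{\max}$.
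\end{enumerate}
\end{result}

The full statements are Corollary \ref{cor:ex} and Theorems \ref{thm:decay}, \ref{thm:kdv}, and \ref{thm:large}. They contain Corollaries 8 and 11 and Theorems 14 and 16 of \cite{HM20}, which make up the main result of that paper, with one constant corrected as explained in \S\ref{sect:disc}. All references to \cite{HM20} follow the arXiv version.

The simplifications are as follows.
\begin{itemize}
\item The hardest step in \cite{HM20} is the compactness of maximizing sequences. There the kernel and the profiles are cut off at two different lengths, and the energy is split into a bulk part, a tail part, and several errors. In \S\ref{sect:ex} nothing is cut off. With $\lambda=P(K)/K$, the functional $\lambda\calK-\calP$ is the square of a Hilbert norm minus a weakly continuous term, and strong convergence follows at once.
\item One exponential test function gives $P(K)\ge\alpha K+\gamma K^{5/3}$. It replaces the two separate constructions in \cite[Lemmas 6 and 13]{HM20}.
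\item In \S\ref{sect:kdv} we observe that the rescaled profiles are bounded in $\sL^1$ as well as in $\sL^\infty$. Being unimodal, they lie below $C/(1+|x|)$ and are hence precompact in $\sL^2$. This removes the Sobolev estimates and the majorants in Fourier space, and with them the hypothesis $|\widehat b(k)|^2\le1/(1+Ck^2)$.
\end{itemize}
In addition, the decay estimate in \S\ref{sect:decay} compares $U$ with $a_c$ directly, so no convolution of $a_c$ with a bulk term remains to be estimated.

\paragraph{Relation to earlier results}
Solitary waves in general FPUT chains were first constructed in \cite{FW94} by concentration compactness. The maximization of $\calP$ at fixed $\calK$ goes back to \cite{FV99}, and its combination with the cone $\calC$ to \cite{Her10}; see also \cite{SK12} for unimodal waves in Hertzian chains. The closest works are \cite{HM19,HM20} and the recent paper \cite{HMM26} on chains with infinite interaction range. All three prove compactness by a splitting argument, and we know of no later simplification of \cite{HM20}. For FPUT chains, the two scaling limits originate in \cite{FP99} and \cite{FM02}.

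Two steps of \cite{HM20} are already short, and we reproduce them with small changes. These are the derivation of the Euler--Lagrange equation in Proposition \ref{prop:EL}, which is due to \cite{FV99,Her10}, and the proof of Theorem \ref{thm:large}. Also taken from \cite{HM20} are the kernel $a_c$ and the plan of proving the KdV limit through a uniform bound, compactness, and uniqueness for the limit ODE. Inverting the linear part of the equation as in \eqref{eq:res} is a device used in \cite{FP99,HM20,HM21}.

The remaining tools are classical in the theory of elliptic equations. Monotone profiles serve as a source of compactness for superquadratic terms in \cite{Lie77,BL83}, widely spread test functions separate a constrained extremum from the essential spectrum in \cite{Stu82}, and both the change of norm and the comparison with a Green's function are common practice. Our contribution is the way these tools are applied to \eqref{eq:V}. The proofs below rely on textbook analysis only.

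\subsection{Discussion and open problems}\label{sect:disc}

\paragraph{The KdV limit}
The quadratic Taylor coefficient of $f$ is $\beta/2$, but the rescaled equation in \cite[\S3.1]{HM20} carries $\beta$ in its place. The constants in Theorem \ref{thm:kdv} agree with those given there once $\beta$ is replaced by $\beta/2$. Our theorem also covers more kernels. The Fourier hypothesis quoted above forces $b\in\sL^4(\R)$ by the Hausdorff--Young inequality, so it excludes $b(x)=\frac38|x|^{-1/4}\chi_{[-1,1]}(x)$, which satisfies Assumption \ref{ass:b}.

\paragraph{Questions not addressed}
The uniqueness of maximizers and the convergence of the numerical iteration are conjectured in \cite[Conjecture 9]{HM20}. We prove neither, and our limit theorems hold for every choice of maximizers. We also do not revisit the refined scaling law in \cite[Proposition 17]{HM20}, which supplements the main result.

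%----------------------------------------------------------------
\section{Existence of solutions}
%----------------------------------------------------------------

Since $f$ is convex with $f(0)=0$, we have $f(tr)\le tf(r)$ for $0\le t\le1$. Integration with respect to $r$ or $t$ gives
\begin{align}\label{eq:super}
F(tr)\le t^2F(r)\quad\text{for }0\le t\le1\,,\qquad 2F(r)\le rf(r)\,.
\end{align}
We separate the leading terms of $f$, $F$, and $\calP$ by writing
\begin{align*}
g(r):=f(r)-\alpha r\,,\qquad G(r):=F(r)-\tfrac12\alpha r^2\,,\qquad \calG(V):=\int_\R G(b\ast V)\dd x\,.
\end{align*}
The kernel $a$ is an even and continuous probability density with second moment $2\mu$ and maximum $a(0)=\|b\|_2^2$. Its Fourier transform $\widehat a(k)=\int_\R a(x)\cos(kx)\dd x=\widehat b(k)^2$ is therefore integrable and satisfies
\begin{align}\label{eq:ahat}
0\le\widehat a(k)\le1\,,\qquad \widehat a(k)\ge1-\mu k^2\,,\qquad \widehat a(k)=1-\mu k^2+o(k^2)\quad\text{as }k\to0\,.
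\end{align}

\subsection{Variational setting}

The cone $\calC$ is convex and closed in $\sL^2(\R)$, hence weakly closed. Integrating over $[-|x|,|x|]$ shows that each $W\in\calC$ obeys
\begin{align}\label{eq:tail}
2\,|x|\,W(x)^p\le\|W\|_p^p\qquad\text{for }p=1,2\,.
\end{align}
Convolution with $b$ maps $\calC$ into itself, an observation that goes back to Wintner \cite{Win38}. Indeed, by the layer cake formula both factors are superpositions of indicator functions of centered intervals, and the convolution of two such functions is an even trapezoid.

We fix an arbitrary $K_*\in(0,K_{\max})$ and denote by $C$ positive constants that depend only on $b$, $f$, and $K_*$. If $V\in\calC$ and $\calK(V)\le K_*$, then $U=b\ast V\in\calC$ is continuous with
\begin{align}\label{eq:young}
\|U\|_2\le\|V\|_2\,,\qquad \|U\|_\infty=U(0)=\langle b,V\rangle\le\sqrt{2\,a(0)K_*}<R\,.
\end{align}
On this range $f''$ lies between two positive constants, so Taylor's theorem yields
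\begin{align}\label{eq:taylor}
0\le g(U)\le C\,U^2\,,\qquad C^{-1}U^3\le G(U)\le C\,U^3\,.
\end{align}
In particular $P(K)$ is finite for $K\le K_*$. As $f$ is increasing, $f(U)$ and $b\ast f(U)$ belong to $\calC$, and they vanish only for $V=0$. The \emph{improvement operator}
\begin{align*}
\calT(V):=\frac{b\ast f(U)}{\sigma(V)}\,,\qquad \sigma(V):=\frac{\|b\ast f(U)\|_2}{\|V\|_2}
\end{align*}
thus maps $\calC_K$ continuously into itself, and its fixed points solve \eqref{eq:V} with $\sigma=\sigma(V)$.

\begin{proposition}[improvement inequality]\label{prop:EL}
Every $V\in\calC_K$ with $0<K\le K_*$ satisfies
\begin{align*}
\calP(\calT(V))-\calP(V)\ge\tfrac12\,\sigma(V)\,\|\calT(V)-V\|_2^2\,,\qquad \sigma(V)\ge\calP(V)/K\,.
\end{align*}
\end{proposition}

\begin{proof}
Let $W=\calT(V)$. Since $F$ is convex, $b$ is even, and $\|W\|_2=\|V\|_2$, we have
\begin{align*}
\calP(W)-\calP(V)\ge\langle f(U),b\ast(W-V)\rangle=\sigma(V)\langle W,W-V\rangle=\tfrac12\,\sigma(V)\|W-V\|_2^2\,.
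\end{align*}
Moreover, $2K\sigma(V)\ge\sigma(V)\langle W,V\rangle=\langle f(U),U\rangle\ge2\calP(V)$ by \eqref{eq:super}.
\end{proof}

This proposition also gives the properties of the iteration $V_{j+1}=\calT(V_j)$ stated in \cite[\S2.3]{HM20}. The values $\calP(V_j)$ increase and are bounded, so $\sum_j\|V_{j+1}-V_j\|_2^2<\infty$, and every strong accumulation point is a fixed point of $\calT$.

\subsection{Existence of constrained maximizers}\label{sect:ex}

\begin{lemma}[lower bound for the supremum]\label{lem:test}
There is $\gamma>0$ such that $P(K)\ge\alpha K+\gamma K^{5/3}$ for all $0<K\le K_*$.
\end{lemma}

\begin{proof}
For $s>0$ with $\mu s^2\le1/2$, let $V(x)=\sqrt{2Ks}\,e^{-s|x|}$ and $U=b\ast V$. Then $V\in\calC_K$ and $\|U\|_1=\|V\|_1=\sqrt{8K/s}$. Plancherel's theorem with \eqref{eq:ahat} and the Cauchy--Schwarz inequality give
\begin{align*}
\|U\|_2^2\ge\|V\|_2^2-\mu\|V'\|_2^2=2K(1-\mu s^2)\ge K\,,\qquad
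\|U\|_3^3\ge\frac{\|U\|_2^4}{\|U\|_1}\ge K\sqrt{Ks/8}\,.
\end{align*}
By \eqref{eq:taylor} we obtain
\begin{align*}
P(K)\ge\tfrac12\alpha\|U\|_2^2+\calG(V)\ge K\big(\alpha-\alpha\mu s^2+C^{-1}\sqrt{Ks}\,\big)\,.
\end{align*}
Choosing $s=\theta K^{1/3}$ with a small fixed $\theta>0$ proves the claim with $\gamma=C^{-1}\theta^{1/2}-\alpha\mu\theta^2>0$.
\end{proof}

\begin{proposition}[compactness]\label{prop:comp}
Let $0<K\le K_*$, and let $V_n\in\calC_K$ satisfy $\calP(V_n)\to P(K)$. Then a subsequence converges strongly in $\sL^2(\R)$ to a maximizer of $\calP$ in $\calC_K$.
\end{proposition}

\begin{proof}
\step{Weak continuity of $\calG$} Along a subsequence we have $V_n\rightharpoonup V$ with $V\in\calC$ and $\calK(V)\le K$. Since $b\in\sL^2(\R)$, the functions $b\ast V_n$ converge pointwise to $b\ast V$. By \eqref{eq:tail}--\eqref{eq:taylor} we have $0\le G(b\ast V_n)\le C(1+|x|)^{-3/2}$, so $\calG(V_n)\to\calG(V)$ by dominated convergence.

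\step{Change of norm} Lemma \ref{lem:test} gives $\lambda:=P(K)/K>\alpha$, so
\begin{align*}
\|W\|_*^2:=\tfrac12\lambda\|W\|_2^2-\tfrac12\alpha\|b\ast W\|_2^2
\end{align*}
defines an equivalent Hilbert norm on $\sL^2(\R)$, and
\begin{align*}
\|W\|_*^2-\calG(W)=\lambda\,\calK(W)-\calP(W)\,.
\end{align*}
The right hand side tends to zero for $W=V_n$. It is nonnegative for $W=V$, because $V=t\widetilde V$ with $\widetilde V\in\calC_K$ and $0\le t\le1$, and then $\calP(V)\le t^2P(K)=\lambda\calK(V)$ by \eqref{eq:super}. Therefore
\begin{align*}
\lim_{n\to\infty}\|V_n\|_*^2=\calG(V)\le\|V\|_*^2\,.
\end{align*}
In a Hilbert space, this and $V_n\rightharpoonup V$ imply $V_n\to V$. Hence $V\in\calC_K$ and $\calP(V)=P(K)$.
\end{proof}

\begin{corollary}[existence of eigenfunctions]\label{cor:ex}
For each $0<K<K_{\max}$ there is $V\in\calC_K$ with $\calP(V)=P(K)$. Every such $V$ solves \eqref{eq:V}, and with $U=b\ast V$ its eigenvalue satisfies
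\begin{align}\label{eq:chain}
\alpha<\frac{P(K)}{K}\le\sigma\le\frac{f(U(0))}{U(0)}\,.
\end{align}
\end{corollary}

\begin{proof}
Take $K_*=K$. A maximizer exists by Proposition \ref{prop:comp}, and by Proposition \ref{prop:EL} each maximizer is a fixed point of $\calT$ with $\sigma\ge P(K)/K$. The first inequality in \eqref{eq:chain} follows from Lemma \ref{lem:test}, and the last from $\sigma U(0)=\int_\R a\,f(U)\dd x\le f(U(0))$.
\end{proof}

\subsection{Decay estimates}\label{sect:decay}

We write $a^{\ast n}$ for the $n$-fold convolution power of $a$ and define
\begin{align}\label{eq:ac}
a_c:=\sum_{n=1}^\infty c^{n-1}a^{\ast n}\qquad\text{for }0<c<1\,,\qquad\text{so that}\qquad a_c=a+c\,a\ast a_c\,.
\end{align}
Each $a^{\ast n}$ is a continuous probability density in $\calC$ and is bounded by $a(0)$. If $\rho>0$ is such that $a\ge a(0)/2$ on $[-\rho,\rho]$, then $a^{\ast n}>0$ on $(-n\rho,n\rho)$. Thus $a_c\in\calC$ is continuous and strictly positive.

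\begin{theorem}[decay by comparison]\label{thm:decay}
Let $\sigma>\alpha$, and let $U\ge0$ solve $\sigma U=a\ast f(U)$ with $\sup U<R$ and $U(x)\to0$ as $|x|\to\infty$. Then for each $c\in(\alpha/\sigma,1)$ there is a constant $A$ such that $U\le A\,a_c$ on $\R$.
\end{theorem}

\begin{proof}
Since $f'(0)<c\sigma$, we have $f(U)\le c\sigma U$ outside a compact interval. Choose $A>0$ such that $f(U)\le c\sigma A\,a_c$ on that interval, and let $M:=\sup\,(U-A\,a_c)_+<\infty$. Then $f(U)\le c\sigma(A\,a_c+M)$ on all of $\R$, and \eqref{eq:ac} yields
\begin{align*}
U=\sigma^{-1}a\ast f(U)\le A\,c\,a\ast a_c+cM\le A\,a_c+cM\,.
\end{align*}
This means $M\le cM$, so $M=0$.
\end{proof}

The theorem applies to all maximizers by \eqref{eq:tail} and \eqref{eq:young}. For $R=\infty$ it applies in fact to every solution $U\in\calC$ with $\sigma>\alpha$. In this case $f(U)$ is bounded away from the origin, and it is integrable near the origin since $a\ast f(U)$ is finite almost everywhere; hence $U=\sigma^{-1}a\ast f(U)$ is bounded. We record three consequences.
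\begin{enumerate}
\item If $U=b\ast V$ for a solution $V\in\calC$ of \eqref{eq:V}, then $V$ is also bounded by a multiple of $a_c$. Indeed, $V\le f(U(0))/\sigma$ everywhere and $U(x)\ge V(x)\int_0^1b(y)\dd y$ for $|x|\ge1$.
\item If $b$ has a finite moment of order $p\ge1$, then the corresponding moment of $a^{\ast n}$ is $O(n^p)$ and that of $a_c$ is finite. Since $a_c$ is unimodal, we get $U(x)=O(|x|^{-p-1})$.
\item If $\nu>0$ and $E:=\int_\R a(x)e^{\nu x}\dd x<\sigma/\alpha$, we can choose $c<1/E$. Then $\int_\R a_c(x)e^{\nu x}\dd x=E/(1-cE)$ is finite, and $U(x)=O(e^{-\nu|x|})$ for the same reason.
\end{enumerate}

%----------------------------------------------------------------
\section{Scaling limits}
%----------------------------------------------------------------

\subsection{KdV limit for small eigenvalues}\label{sect:kdv}

For $0<\eps^3\le K_*$, let $V_\eps$ be any maximizer with $K=\eps^3$, let $\sigma_\eps$ be its eigenvalue, and let $U_\eps=b\ast V_\eps$. We define $v_\eps$, $u_\eps$, and $d_\eps$ by
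\begin{align*}
V_\eps(x)=\eps^2v_\eps(\eps x)\,,\qquad U_\eps(x)=\eps^2u_\eps(\eps x)\,,\qquad \sigma_\eps=\alpha+\eps^2d_\eps\,.
\end{align*}
Then $\|v_\eps\|_2^2=2$. With $b_\eps:=\eps^{-1}b(\cdot/\eps)$ and $h_\eps:=\eps^{-4}g(\eps^2u_\eps)$, equation \eqref{eq:V} becomes
\begin{align}\label{eq:scaled}
\sigma_\eps v_\eps=b_\eps\ast(\alpha u_\eps+\eps^2h_\eps)\,,\qquad u_\eps=b_\eps\ast v_\eps\,.
\end{align}

\begin{lemma}[a priori estimates]\label{lem:apriori}
We have $\gamma\le d_\eps\le C$ and $0\le u_\eps(x)\le C/(1+|x|)$.
\end{lemma}

\begin{proof}
\step{Norms of $a_c$} Definition \eqref{eq:ac} gives $\|a_c\|_1=1/(1-c)$. With $\rho$ as in \S\ref{sect:decay} we have
\begin{align*}
1-\widehat a(k)\ge\tfrac12a(0)\int_{-\rho}^{\rho}\big(1-\cos(kx)\big)\dd x\ge C^{-1}\min\{1,k^2\}\,.
\end{align*}
Since $1-c\,\widehat a\ge\max\{1-c,\,1-\widehat a\}$, Fourier inversion yields
\begin{align*}
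2\pi\|a_c\|_\infty\le\int_\R\frac{\widehat a}{1-c\,\widehat a}\dd k\le C\int_{-1}^1\frac{\dd k}{1-c+k^2}+C\int_\R\widehat a\dd k\le\frac{C}{\sqrt{1-c}}\,.
\end{align*}

\step{Norms of $u_\eps$} For $c=\alpha/\sigma_\eps$, equation \eqref{eq:U} reads $U_\eps-c\,a\ast U_\eps=\sigma_\eps^{-1}a\ast g(U_\eps)$, and the Neumann series gives
\begin{align}\label{eq:res}
U_\eps=\sigma_\eps^{-1}\,a_c\ast g(U_\eps)\,.
\end{align}
Here $\sigma_\eps(1-c)=\eps^2d_\eps$ and $\sigma_\eps>\alpha$, while $\|g(U_\eps)\|_1\le C\eps^3$ by \eqref{eq:young} and \eqref{eq:taylor}. Young's inequality therefore implies
\begin{align*}
\|u_\eps\|_1=\eps^{-1}\|U_\eps\|_1\le C/d_\eps\,,\qquad \|u_\eps\|_\infty=\eps^{-2}\|U_\eps\|_\infty\le C/\sqrt{d_\eps}\,.
\end{align*}
Finally, Lemma \ref{lem:test}, \eqref{eq:chain}, and \eqref{eq:taylor} show that $\gamma\le d_\eps\le C\,u_\eps(0)$. So both norms are bounded, hence so is $d_\eps$, and \eqref{eq:tail} with $p=1$ gives the pointwise estimate.
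\end{proof}

\begin{theorem}[convergence to the KdV wave]\label{thm:kdv}
As $\eps\to0$ we have $d_\eps\to d_0$, and both $u_\eps$ and $v_\eps$ converge to $u_0$ strongly in $\sL^2(\R)$, where
\begin{align}\label{eq:sech}
d_0=\Big(\frac{\beta^4}{144\,\alpha\mu}\Big)^{1/3}\,,\qquad
u_0(x)=\frac{3d_0}{\beta}\,\operatorname{sech}^2\Big(\sqrt{\frac{d_0}{4\alpha\mu}}\;x\Big)\,.
\end{align}
The limit is the even homoclinic solution of $u''=\kappa_1u-\kappa_2u^2$ with $\kappa_1=d_0/(\alpha\mu)$ and $\kappa_2=\beta/(2\alpha\mu)$.
\end{theorem}

\begin{proof}
\step{Compactness} By Lemma \ref{lem:apriori} and Helly's selection theorem for monotone functions, each sequence $\eps\to0$ has a subsequence along which $d_\eps\to d\in(0,\infty)$ and $u_\eps\to u\in\calC$ pointwise. We have $g(r)=\frac12\beta r^2+o(r^2)$ and $0\le h_\eps\le Cu_\eps^2$, so dominated convergence gives $u_\eps\to u$ and $h_\eps\to\frac12\beta u^2$ in $\sL^2(\R)$. As $b_\eps$ is an approximate identity, \eqref{eq:scaled} shows that $v_\eps\to u$ in $\sL^2(\R)$ as well. In particular, $\|u\|_2^2=2$.

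\step{Identification of the limit} Eliminating $v_\eps$ from \eqref{eq:scaled}, we find
\begin{align*}
\Big(d_\eps+\alpha\,\frac{1-\widehat a(\eps k)}{\eps^2}\Big)\,\widehat{u_\eps}(k)=\widehat a(\eps k)\,\widehat{h_\eps}(k)\,.
\end{align*}
By \eqref{eq:ahat}, the two multipliers converge locally uniformly to $d+\alpha\mu k^2$ and $1$. Hence $(d+\alpha\mu k^2)\,\widehat u=\frac12\beta\,\widehat{u^2}$, so $u$ belongs to $\mathsf H^2(\R)$ and is a classical solution of
\begin{align*}
\alpha\mu\,u''=d\,u-\tfrac12\beta u^2\,.
\end{align*}
Since $u$ and $u'$ vanish at infinity, we have $\alpha\mu\,(u')^2=d\,u^2-\frac13\beta u^3$. Together with $u'(0)=0$ and $u(0)>0$ this gives $u(0)=3d/\beta$. By uniqueness for the initial value problem, $u$ is the function in \eqref{eq:sech} with $d$ in place of $d_0$. Using $\int_\R\operatorname{sech}^4x\dd x=4/3$ we obtain
\begin{align*}
2=\|u\|_2^2=24\sqrt{\alpha\mu}\;d^{3/2}/\beta^2\,,
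\end{align*}
that is, $d=d_0$. The limit does not depend on the subsequence, so the whole family converges.
\end{proof}

\subsection{The limit of large eigenvalues}

Now let $f$ be given by \eqref{eq:sing}, so that $K_{\max}=1/(2a(0))$. For $0<\delta<1$, let $V_\delta$ be any maximizer with $K=(1-\delta)K_{\max}$, let $\sigma_\delta$ be its eigenvalue, and let $U_\delta=b\ast V_\delta$. We further set $V_0:=b/a(0)$ and $U_0:=b\ast V_0=a/a(0)$.

\begin{theorem}[convergence to the kernel]\label{thm:large}
Suppose that $a(0)-a(x)=O(|x|)$ as $x\to0$. Then, as $\delta\to0$, we have $\sigma_\delta\to\infty$ and $U_\delta(0)\to1$, as well as $V_\delta\to V_0$ and $U_\delta\to U_0$ strongly in $\sL^2(\R)$.
\end{theorem}

\begin{proof}
We have $F(r)=\big((1-r)^{-m}-1\big)/m-r$ with $m\ge1$, and $1-U_0(x)=O(|x|)$. Since $\sqrt{1-\delta}\,V_0\in\calC_K$, monotone convergence gives
\begin{align*}
P(K)\ge\int_\R F\big(\sqrt{1-\delta}\,U_0\big)\dd x\quad\xrightarrow{\;\delta\to0\;}\quad\infty\,.
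\end{align*}
By \eqref{eq:chain}, both $\sigma_\delta$ and $f(U_\delta(0))/U_\delta(0)$ tend to infinity, and the latter forces $U_\delta(0)\to1$. In view of $\langle b,V_\delta\rangle=U_\delta(0)$ we conclude that
\begin{align*}
\|U_\delta-U_0\|_2^2\le\|V_\delta-V_0\|_2^2=\frac{2-\delta-2\,U_\delta(0)}{a(0)}\quad\xrightarrow{\;\delta\to0\;}\quad0\,,
\end{align*}
which completes the proof.
\end{proof}

The condition on $a$ holds whenever $a''$ is bounded, as required in \cite[Assumption 15]{HM20}. It also holds for the tent function that belongs to FPUT chains.

\end{document}
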